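# The optimal exponent in the sharp Sobolev inequality under Ricci curvature and injectivity radius bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(p,\alpha)$ for which the inequality $\|u\|_{q}^\alpha\le K(n,p)^\alpha\|\nabla u\|_p^\alpha+B\|u\|_p^\alpha$, with the Euclidean best constant, holds on every complete $n$-manifold with Ricci curvature bounded below and positive injectivity radius. The exponent $\alpha=1$ is always admissible, which answers a question of Morpurgo and Qin. For two-sided Ricci bounds we prove the inequality with $\alpha=\min\{p,2\}$; the case $p=2$ was suggested by Hebey and Vaugon. The main geometric tool is a uniform bound for the Riesz potential of the Ricci tensor. This bound also gives the Lipschitz endpoint of the Anderson–Cheeger harmonic radius estimate.

## 1. Introduction

All manifolds are smooth, connected, complete, without boundary, and of dimension $n\ge2$. They may be compact. Fix $\kappa\ge0$ and $i_0>0$. Let $\mathcal M$ be the class of $n$-manifolds with
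$$\operatorname{Ric}\ge-\kappa g,\qquad \operatorname{inj}\ge i_0,$$
and let $\mathcal M_b\subset\mathcal M$ be the subclass in which also $\operatorname{Ric}\le\kappa g$.

Let $1\le p<n$ and $q=np/(n-p)$. Let $K=K(n,p)$ be the best constant in $\|u\|_q\le K\|\nabla u\|_p$ on $\mathbb R^n$, found by Aubin [Au] and Talenti [Ta]. We say that $(I_p^\alpha)$ holds on $M$ if, for some $B$,
$$\|u\|_q^\alpha\le K^\alpha\|\nabla u\|_p^\alpha+B\|u\|_p^\alpha\qquad\text{for all }u\in W^{1,p}(M).$$
The constant $K^\alpha$ can never be lowered, and $(I_p^\alpha)$ implies $(I_p^\beta)$ for $0<\beta<\alpha$.

### Previous results

* Suppose that the injectivity radius is positive and that the full curvature tensor and its covariant derivative are bounded. Hebey and Vaugon [HV] proved $(I_2^2)$, and suggested that Ricci bounds might suffice. Aubin and Li [AL] proved $(I_p^{\min\{p,2\}})$ for $1<p<n$, and obtained larger exponents for some $p>2$. Druet [D1] independently proved $(I_p^{\min\{p,2\}})$ on compact manifolds.
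* On $\mathcal M$, Hebey [H1] proved the inequality for $\alpha\le p$ with $K^\alpha+\varepsilon$ in place of $K^\alpha$. For $n\ge4$, $(I_2^2)$ forces the scalar curvature to be bounded above [H2, Proposition 5.1], and it can fail in $\mathcal M$.
* On $\mathcal M_b$, Morpurgo, Nardulli and Qin [MNQ] proved $(I_p^1)$. They left exponents $\alpha>1$ open.
* On $\mathcal M$, Morpurgo and Qin [MQ, Theorem 1] proved $(I_p^\alpha)$ for $\alpha<1$. They asked whether $(I_p^1)$ holds.

### New results

Define
$$
\alpha_*(n,p)=\begin{cases}1,&1\le p\le\sqrt n,\\[1mm] \dfrac{p(n-p)}{p(n-p)+n-p^2},&\sqrt n<p<\frac{n+1}2,\\[3mm] p,&\frac{n+1}2\le p<n.\end{cases}
$$
This function is continuous in $p$, and it exceeds $1$ when $p>\sqrt n$.

**Theorem 1.**

(a) *If $1\le p<n$ and $0<\alpha\le\alpha_*(n,p)$, then $(I_p^\alpha)$ holds on every $M\in\mathcal M$, with $B=B(n,p,\alpha,\kappa,i_0)$.*

(b) *There is a complete metric on $\mathbb R^n$, with sectional curvature bounded below and positive injectivity radius, for which $(I_p^\alpha)$ fails for every $p\in[1,n)$ and every $\alpha>\alpha_*(n,p)$.*

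**Theorem 2.** *On every $M\in\mathcal M_b$, the inequality $(I_p^{\min\{p,2\}})$ holds for $1\le p<n$, and $(I_p^p)$ holds for $(n+2)/3<p<n$. In both cases $B=B(n,p,\kappa,i_0)$.*

In $\mathcal M$, an upper bound on the scalar curvature gives an upper bound on $\operatorname{Ric}$. Together with Hebey's necessary condition, the two theorems therefore settle the quadratic case.

**Corollary.** *Let $M\in\mathcal M$. If $n=3$, then $(I_2^2)$ holds. If $n\ge4$, it holds if and only if the scalar curvature is bounded above.*

These results rest on geometric estimates. Let $\omega$ be the volume of the Euclidean unit ball. For a bounded set $E$ of volume $|E|=\omega r^n>0$ and perimeter $P(E)$, put
$$\vartheta(E)=\frac{P(E)}{n\omega r^{n-1}}.$$

**Theorem 3.** *There are $r_1,C>0$, depending only on $n,\kappa,i_0$, such that the following hold for $M\in\mathcal M$.*

(a) *For every $x\in M$, $\displaystyle\int_{B(x,r_1)}|\operatorname{Ric}|(y)\,d(x,y)^{1-n}\,dV(y)\le C$.*

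(b) *Every point is the origin of a harmonic chart of radius $r_1$ in which $g_{ij}(0)=\delta_{ij}$ and $|\partial g_{ij}|\le C$.*

(c) *If $E$ is bounded and $|E|=\omega r^n$ with $0<r\le r_1$, then $\vartheta(E)\ge1-Cr$. If $M\in\mathcal M_b$, then $\vartheta(E)\ge1-Cr^2$.*

Anderson and Cheeger [AC] proved (b) with $L^s$ bounds on $\partial g_{ij}$, for $s<\infty$. In (c), the previous error terms were $O(r^\beta)$, $\beta<1$, on $\mathcal M$ [MQ], and $O(r)$ on $\mathcal M_b$ [MNQ]. Second-order estimates were known on compact manifolds [D2] and under stronger bounded geometry [NO].

As in [MNQ, MQ], we pass from isoperimetry to Sobolev inequalities by symmetrization. We use no blow-up analysis. At $p=(n+1)/2$ the estimate (c) alone loses a logarithm. We recover it by applying (a) to the whole nested family of level sets (Proposition 7).

### Notation and quoted results

Geodesic balls are written $B(x,r)$, and Euclidean balls $\mathbb B_r(z)$, with $\mathbb B_r=\mathbb B_r(0)$. Put $c_n=n\omega^{1/n}=1/K(n,1)$ and
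$$D(E)=P(E)-c_n|E|^{1-1/n}.$$
The symbols $P_0,D_0,|\cdot|_0,\Delta_0$ refer to the Euclidean metric, and $\operatorname{tr}$ is the Euclidean trace. Unless otherwise stated, constants depend only on $n,\kappa,i_0,p$. In a chart we write $h_{ij}=g_{ij}-\delta_{ij}$.

Besides standard comparison geometry, elliptic estimates and facts on sets of finite perimeter [Ma], we use three results.

**(F1)** ([AC]; see [HH] for the noncompact formulation.) There are $r_0,\Lambda>0$ such that each point of each $M\in\mathcal M$ is the origin of a harmonic chart onto $\mathbb B_{r_0}$ with $h(0)=0$ and $\|\partial h\|_{L^{4n}}\le\Lambda$.

**(F2)** ([An], [HH].) If $M\in\mathcal M_b$, the charts can be chosen with $\|h\|_{C^{1,1/2}}\le C$. A quadratic change of coordinates makes $\partial h(0)=0$. This gives charts of uniform size, no longer harmonic, with $|h|\le C|\xi|^{3/2}$ and $|\partial h|\le C|\xi|^{1/2}$.

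**(F3)** ([FMP].) If $F\subset\mathbb R^n$ has finite perimeter and $0<|F|_0<\infty$, there is a ball $\mathbb B$ of the same volume with
$$\left(\frac{|F\triangle \mathbb B|_0}{|F|_0}\right)^2\le C(n)\frac{D_0(F)}{|F|_0^{1-1/n}}.$$

## 2. The Riesz potential of the Ricci tensor

We prove Theorem 3(a) and (b). Fix $x\in M$ and any chart at $x$ as in (F1). By Morrey's inequality $[h]_{C^{0,3/4}}\le C$. After shrinking $r_0$ we may assume that $|h|\le1/100$ and $r_0\le i_0/10$. Put
$$d=d(x,\cdot),\qquad \nu=\xi/|\xi|,\qquad N=\operatorname{Ric}+\kappa g\ge0 .$$
Comparing lengths of curves gives $d=|\xi|\,(1+O(|\xi|^{3/4}))$.

**Step 1: the radial component.** Let $\ell=i_0/4$, and let $\gamma$ be a unit-speed geodesic with $\gamma(0)=x$. It minimizes on $[-\ell,2\ell]$. By the second variation formula,
$$\int\varphi^2\operatorname{Ric}(\gamma',\gamma')\,dt\le(n-1)\int\varphi'^2\,dt$$
for $\varphi$ vanishing at the endpoints. Take $\varphi=1$ on $[0,\ell]$. Since $N\ge0$, we get $\int_0^\ell N(\gamma',\gamma')\,dt\le C$. By Bishop's theorem the volume density in polar coordinates is at most $Ct^{n-1}$. Integrating over directions gives
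$$\int_{\mathbb B_{r_0}}N(\nabla d,\nabla d)\,|\xi|^{1-n}d\xi\le C.\tag{2.1}$$

**Step 2: $\nabla d$ is close to $\nu$.** This step follows [AC]. For $d\le\ell$, Laplacian comparison gives $\Delta d\le C/d$. If $y=\gamma(t)$ with $0<t\le\ell$, then $d+d(\gamma(2t),\cdot)$ is smooth near $y$ and has a minimum there. Laplacian comparison for the second summand gives $\Delta d(y)\ge-C/t$. So the smooth function $f=d^2/2$ satisfies
$$|g^{ij}\partial_i\partial_jf|=|\Delta f|\le C.$$

For $\rho<r_0/3$ put $f_\rho(\xi)=\rho^{-2}f(\rho\xi)$ on $\mathbb B_3$. Interior $W^{2,2n}$ estimates give $\|f_\rho\|_{C^{1,1/2}(\mathbb B_2)}\le C$. Also $|f_\rho-|\xi|^2/2|\le C\rho^{3/4}$. By interpolation, $|\partial f_\rho-\xi|\le C\rho^{1/4}$ on $|\xi|=1$. Hence
$$|\nabla d-\nu|\le C|\xi|^{1/4}\qquad(0<|\xi|<r_0/3).\tag{2.2}$$

**Step 3: the Bianchi identity.** Call an expression *quadratic* if it has the form $\mathcal Q=\partial_kA^k+Q$, where $A^k$ and $Q$ are smooth and
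$$|A^k|\le C|h||\partial h|,\qquad |Q|\le C|\partial h|^2.$$
Hölder's inequality, (F1) and $|h|\le C|\xi|^{3/4}$ give
$$\int_{\mathbb B_{r_0}}\big(|\xi|^{-n}|h||\partial h|+|\xi|^{1-n}|\partial h|^2\big)d\xi\le C,$$
because $(n-\frac34)\frac{4n}{4n-1}<n$ and $(n-1)\frac{2n}{2n-1}<n$. Suppose that $T$ is compactly supported in $\mathbb B_{r_0}$, smooth away from $0$, and satisfies $|T|+|\xi||\partial T|\le C|\xi|^{1-n}$. Integration by parts then gives
$$\Big|\int\mathcal Q\,T\,d\xi\Big|\le C.\tag{2.3}$$
There is no boundary term at the origin, since $A^k(0)=0$.

The coordinate formula for the Ricci tensor reads $\operatorname{Ric}_{ij}=S_{ij}+\mathcal Q_{ij}$, where $\mathcal Q_{ij}$ is quadratic and
$$S_{ij}=\tfrac12\big(\partial_k\partial_ih_{kj}+\partial_k\partial_jh_{ki}-\Delta_0h_{ij}-\partial_i\partial_j\operatorname{tr}h\big).$$
Test the trace of this formula against a nonnegative cutoff equal to $1$ on $\mathbb B_{r_0/2}$, moving both derivatives in $S$ onto the cutoff. Since $N\ge0$, we obtain
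$$\int_{\mathbb B_{r_0/2}}\operatorname{tr}N\,d\xi\le C.\tag{2.4}$$

Direct differentiation gives the linearized Bianchi identity $\partial_iS_{ij}=\frac12\partial_j\operatorname{tr}S$. We use it as in the Pohozaev–Schoen identity. Take a cutoff $\chi\in C_c^\infty(\mathbb B_{r_0/2})$ equal to $1$ on $\mathbb B_{r_0/4}$, and put
$$X=\chi\,|\xi|^{1-n}\xi\in W^{1,1},\qquad T_{ij}=(\operatorname{div}X)\delta_{ij}-\partial_iX_j-\partial_jX_i .$$
The Bianchi identity gives $\int S_{ij}T_{ij}\,d\xi=0$. By (2.3), $|\int N_{ij}T_{ij}\,d\xi|\le C$. On $\mathbb B_{r_0/4}$ we have
$$T_{ij}=|\xi|^{1-n}\big(2(n-1)\nu_i\nu_j-\delta_{ij}\big).$$
Using (2.4) outside $\mathbb B_\rho$, we conclude that for each $\rho\le r_0/4$,
$$\int_{\mathbb B_\rho}\big(\operatorname{tr}N-2(n-1)N(\nu,\nu)\big)|\xi|^{1-n}d\xi\le C(\rho).$$

Positivity of $N$ also gives
$$N(\nu,\nu)\le2N(\nabla d,\nabla d)+2|\nu-\nabla d|^2\operatorname{tr}N .$$
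By (2.2) we can fix $\rho$ so that $4(n-1)|\nu-\nabla d|^2\le\frac12$ on $\mathbb B_\rho$. The last term can then be absorbed, and (2.1) bounds $\int_{\mathbb B_\rho}|\xi|^{1-n}\operatorname{tr}N$. Since $|\operatorname{Ric}|\le C(1+\operatorname{tr}N)$, this bound and (2.4) give
$$\int_{\mathbb B_{r_0/2}}|\operatorname{Ric}|\,|\xi|^{1-n}d\xi\le C.\tag{2.5}$$
This proves (a).

**Step 4: the Lipschitz bound.** In harmonic coordinates,
$$g^{kl}\partial_k\partial_lg_{ij}=-2\operatorname{Ric}_{ij}+O(|\partial h|^2).$$
Hence $\Delta_0h_{ij}+2\operatorname{Ric}_{ij}$ is quadratic. Let $\Phi$ be the fundamental solution of $\Delta_0$. By (2.3) and (2.5),
$$\Big|\int\chi\,\partial_m\Phi\,\Delta_0h_{ij}\,d\xi\Big|\le C.$$
The distribution $\Delta_0(\chi\,\partial_m\Phi)$ is the $m$-th partial derivative of the Dirac mass plus a fixed smooth function. Therefore $|\partial h(0)|\le C$.

For $\xi_0\in\mathbb B_{r_0/2}$, the coordinates $g(\xi_0)^{1/2}(\xi-\xi_0)$ are harmonic and satisfy (F1) with constants $r_0/4$ and $2\Lambda$. Applying the above to this chart gives $|\partial h(\xi_0)|\le C$. This proves (b). ∎

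## 3. Isoperimetric estimates

We first show that, to first order in the metric, the loss in the isoperimetric inequality is controlled by the scalar curvature.

**Lemma 4.** *There are dimensional constants $\varepsilon_0,C>0$ with the following property. Let $g$ be a smooth metric on $\mathbb B_9$ with $\|h\|_{C^1}\le\varepsilon\le\varepsilon_0$. If $F\subset\mathbb B_4$ and $\omega/2\le|F|\le\omega$, then*
$$D(F)\ge-C\varepsilon\qquad\text{and}\qquad D(F)\ge-C\int_{\mathbb B_8}|\operatorname{Scal}|\,dV-C\varepsilon^{4/3}.$$

*Proof.* We may assume $D(F)\le0$. Then $P_0(F)\le C$ and $|D(F)-D_0(F)|\le C\varepsilon$. This proves the first inequality, and shows that $\delta:=D_0(F)\le C\varepsilon$.

By (F3) there is a ball $\mathbb B=\mathbb B_\rho(z)$ with $|\mathbb B|_0=|F|_0$ and $|F\triangle\mathbb B|_0\le C\delta^{1/2}$. For small $\varepsilon_0$ we have $\frac12\le\rho\le2$, and $\mathbb B$ meets $F$. Thus $\mathbb B\subset\mathbb B_8$. Expanding the area and volume elements gives
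$$D(F)=\delta+L(F)+O(\varepsilon^2),\tag{3.1}$$
where, with Euclidean measures and Euclidean outer normal $\nu$,
$$2L(F)=\int_{\partial^*F}\big(\operatorname{tr}h-h(\nu,\nu)\big)-\frac{n-1}\rho\int_F\operatorname{tr}h .$$

We compare $L(F)$ with $L(\mathbb B)$. Let $X=(\xi-z)/\max\{\rho,|\xi-z|\}$. This field is Lipschitz, $|X|\le1$, and $\int_{\mathbb B}\operatorname{div}X=P_0(\mathbb B)$. Hence
$$\frac12\int_{\partial^*F}|\nu-X|^2\le P_0(F)-\int_F\operatorname{div}X\le\delta+C|F\triangle\mathbb B|_0\le C\delta^{1/2}.$$
(This is a weak form of the estimate of Fusco and Julin [FJ].) The field $Y=(\operatorname{tr}h)X-hX$ satisfies
$$|\operatorname{div}Y|\le C\varepsilon,\qquad|\operatorname{tr}h-h(\nu,\nu)-Y\cdot\nu|\le C\varepsilon|\nu-X| .$$
Apply the divergence theorem to $Y$ on $F$ and on $\mathbb B$, noting that $X=\nu$ on $\partial\mathbb B$. With the Cauchy–Schwarz and Young inequalities, this gives
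$$|L(F)-L(\mathbb B)|\le C\varepsilon\delta^{1/4}\le\delta+C\varepsilon^{4/3}.\tag{3.2}$$

Two integrations by parts show that
$$L(\mathbb B)=-\frac1{4\rho}\int_{\mathbb B}\big(\rho^2-|\xi-z|^2\big)\big(\partial_i\partial_jh_{ij}-\Delta_0\operatorname{tr}h\big)\,d\xi .$$
The second factor differs from $\operatorname{Scal}$ by a quadratic expression $\partial_kA^k+Q$, and here $|A^k|+|Q|\le C\varepsilon^2$. The first factor vanishes on $\partial\mathbb B$. Therefore
$$|L(\mathbb B)|\le C\int_{\mathbb B}|\operatorname{Scal}|\,dV+C\varepsilon^2.$$
Together with (3.1) and (3.2), this proves the lemma. ∎

From now on $M\in\mathcal M$. The next lemma is a version of the localization argument of Bérard and Meyer [BM].

**Lemma 5.** *There are $\eta,r_2>0$ such that every bounded set $E$ with $|E|=\omega r^n$, $0<r\le r_2$, satisfies $\vartheta(E)\ge\frac12$. If moreover $\vartheta(E)\le1+\eta$, there is a point $x_E$ with*
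$$|E\setminus B(x_E,2r)|\le9^{-n}|E|.\tag{3.3}$$

*Proof.* We may assume $P(E)<\infty$. Let $s=\sqrt r$, and let $\{x_i\}$ be a maximal $s$-separated set. By volume doubling there is a Lipschitz partition of unity $\{\chi_i\}$, subordinate to the balls $B(x_i,2s)$, with $\sum|\nabla\chi_i|\le C/s$. Put $F_{i,t}=E\cap\{\chi_i>t\}$. The coarea formula for $\chi_i\mathbf 1_E$ gives
$$\sum_i\int_0^1P(F_{i,t})\,dt\le P(E)+\frac Cs|E|,\qquad\sum_i\int_0^1|F_{i,t}|\,dt=|E| .$$
So some $F=F_{i,t}$ of positive volume satisfies $P(F)/|F|\le P(E)/|E|+C/s$.

In the chart at $x_i$ from Theorem 3(b), we have $|h|\le Cs$ on $B(x_i,3s)$. Write $|F|_0=\omega\rho^n$. Then
$$\rho\le(1+Cs)r,\qquad\frac n\rho\le\frac{P_0(F)}{|F|_0}\le\frac nr(1+Cs)\big(\vartheta(E)+Cs\big).$$
It follows that $\vartheta(E)\ge1-Cs\ge\frac12$ if $r_2$ is small.

If $\vartheta(E)\le1+\eta$, the same inequalities give
$$|\rho/r-1|+r^{-n}|E\setminus F|+r^{1-n}D_0(F)\le C(\eta+s).$$
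Apply (F3) to $F$, and let $x_E$ be the centre of the resulting ball. If $\eta$ and $r_2$ are small, this ball meets $F$ and lies in $B(x_E,2r)$, and (3.3) follows. ∎

**Proposition 6.** *Theorem 3(c) holds. Moreover, after decreasing $r_2$, every $E$ as in Lemma 5 with $\vartheta(E)\le1+\eta$ satisfies*
$$1-\vartheta(E)\le Cr^{2-n}\int_{B(x_E,10r)}|\operatorname{Scal}|\,dV+Cr^{4/3}.\tag{3.4}$$

*Proof.* For all assertions we may assume $\vartheta(E)\le1+\eta$. Replace $g$ by $r^{-2}g$, so that $|E|=\omega$ and $D(E)=n\omega(\vartheta(E)-1)$. We use the standard truncation argument.

Put $m(t)=|E\setminus B(x_E,t)|$. This function is absolutely continuous, and for a.e. $t\in(2,3)$,
$$P(E\cap B(x_E,t))+P(E\setminus B(x_E,t))=P(E)-2m'(t).$$
The inequality $-2m'\le\frac14c_nm^{1-1/n}$ holds on a subset of $(2,3)$ of positive measure. Otherwise $m>0$ on $[2,3)$ and $-(m^{1/n})'\ge\omega^{1/n}/8$ a.e. there, which contradicts $m(2)\le9^{-n}\omega$.

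Choose $t$ for which both relations hold, and put $F=E\cap B(x_E,t)$. Lemma 5 gives $P(E\setminus F)\ge\frac12c_nm^{1-1/n}$. Hence $P(F)\le P(E)-\frac14c_nm^{1-1/n}$. Also
$$\omega^{1-1/n}-(\omega-m)^{1-1/n}\le m\omega^{-1/n}\le\tfrac19m^{1-1/n}.$$
Therefore $D(E)\ge D(F)$.

Now apply Lemma 4 to $F$ in a rescaled chart at $x_E$. With the chart of Theorem 3(b) we can take $\varepsilon=Cr$. Scaling back gives $\vartheta(E)\ge1-Cr$ and (3.4).

If $M\in\mathcal M_b$, the chart of (F2) allows $\varepsilon=Cr^{3/2}$. Then $\varepsilon^{4/3}\le Cr^2$, and the rescaled scalar curvature is $O(r^2)$. Thus $\vartheta(E)\ge1-Cr^2$. ∎

For a family of sets $E_\rho$ of volume $\omega\rho^n$, Theorem 3(c) gives only a logarithmic bound for $\int(1-\vartheta(E_\rho))\rho^{-2}d\rho$. For nested sets the logarithm disappears.

**Proposition 7.** *There are $A,R_0,C>0$ with the following property. Let $R\le R_0$, and let $(E_\rho)_{0<\rho<R}$ be an increasing family of bounded sets with $|E_\rho|=\omega\rho^n$. Put*
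$$\Theta(\rho)=\min\{\vartheta(E_\rho),\,1+A\rho\}.$$
*Then $|\Theta(\rho)-1|\le C\rho$, and*
$$\int_r^R\frac{1-\Theta(\rho)}{\rho^2}\,d\rho\le C\qquad(0<r<R).$$

*Proof.* The function $\Theta$ is measurable, by lower semicontinuity of perimeter. The first assertion follows from Theorem 3(c).

Cut $[r,R)$ into consecutive intervals $J_k=[2^kr,2^{k+1}r)$ and a remainder on which $\rho$ varies by a factor of at most $2$. The remainder contributes at most $C$ to the integral.

Call $\rho$ *round* if $\vartheta(E_\rho)\le1+\eta$, and in that case write $x_\rho=x_{E_\rho}$. Call $J_k$ *good* if it contains a round radius, and *bad* otherwise. If $\rho$ and $\rho'$ are round and $\rho\le\rho'\le4\rho$, then (3.3) and $E_\rho\subset E_{\rho'}$ give
$$|E_\rho\setminus B(x_\rho,2\rho)|+|E_\rho\setminus B(x_{\rho'},2\rho')|\le\big(9^{-n}+(4/9)^n\big)|E_\rho|<|E_\rho| .$$
So the two balls meet, and $d(x_\rho,x_{\rho'})\le4\rho'$.

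Consider a maximal run of consecutive good intervals. Let $x$ be the centre belonging to one round radius in its first interval. Choosing a round radius in each interval and summing a geometric series, we get $d(x,x_\rho)\le24\rho$ for every round $\rho$ in the run. By (3.4),
$$1-\Theta(\rho)\le(1-\vartheta(E_\rho))_+\le C\rho^{2-n}\int_{B(x,34\rho)}|\operatorname{Scal}|\,dV+C\rho^{4/3}.$$
This also holds, trivially, at radii that are not round. By Fubini's theorem and Theorem 3(a), if $R_0$ is small, the run contributes at most
$$C\int_{B(x,34R_0)}|\operatorname{Scal}|\,d(x,\cdot)^{1-n}dV+CR_0^{1/3}\le C_1,$$
where $C_1$ is independent of $A$ and $R_0$.

Take $A=C_1/\log2$, and decrease $R_0$ so that $AR_0\le\eta$. On a bad interval $\Theta=1+A\rho$, so that interval contributes exactly $-C_1$. The number of runs exceeds the number of bad intervals by at most one. The proposition follows. ∎

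## 4. A one-dimensional inequality

For $1<p<n$ put
$$p'=\frac p{p-1},\qquad a=\frac{n-p}{p-1},\qquad d\sigma=n\omega r^{n-1}dr .$$
Then $a\ge p$ exactly when $p\le\sqrt n$, and $a\le1$ exactly when $p\ge(n+1)/2$. Moreover,
$$\frac1{\alpha_*}=1-\Big(\frac1a-\frac1p\Big)_+\qquad\text{if }a>1.\tag{4.1}$$

**Lemma 8.** *Let $0<R_0\le1$, $0<b\le a$ and $H>0$. Let $\Theta:(0,R_0]\to[\frac12,2]$ be measurable, with $|\Theta(r)-1|\le Hr^b$. Let $v:(0,\infty)\to[0,\infty)$ be bounded, nonincreasing, and absolutely continuous on $(0,R_0]$, with $\int v^qd\sigma=1$. Put*
$$\lambda=\Big(\int_0^\infty v^pd\sigma\Big)^{1/p},\qquad G=K\Big(\int_0^{R_0}\Theta^p|v'|^pd\sigma\Big)^{1/p}.$$
*Then $1\le G^\alpha+C\lambda^\alpha$, with $C=C(n,p,b,H,R_0)$, in each of the following cases:*

(i) *$b<a$ and $\dfrac1\alpha=\dfrac1p+\dfrac1b-\dfrac1a$;*

(ii) *$b<a$ and $\alpha=b\le p$;*

(iii) *$b=a$, $\alpha=p$, and $\int_r^R(1-\Theta)\rho^{-a-1}d\rho\le H$ whenever $0<r<R\le R_0$.*

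*Proof.* We may assume that $G<1$ and that $\lambda$ is smaller than any prescribed constant. Since $\alpha\le p<q$, it suffices to prove $1-G^q\le C\lambda^\alpha$. Let $R\in[\lambda,R_0]$, to be chosen later. All constants below are independent of $R$. Put
$$t=v(R),\qquad z=(r/R)^a,\qquad\tau=\lambda/R\le1 .$$

*Change of variable.* Define an increasing, locally bi-Lipschitz bijection $s:(0,R)\to(0,\infty)$ by
$$s(r)^{-a}=a\int_r^R\Theta(\rho)^{-p'}\rho^{-a-1}d\rho .$$
(For $\Theta=1$ this transformation appears in Ioku [Io].) Then $s'=\Theta^{-p'}(s/r)^{a+1}$. Define $V(s(r))=v(r)-t$. Since $(a+1)(p-1)=n-1$,
$$\int_0^\infty|V'|^pd\sigma=\int_0^R\Theta^p|v'|^pd\sigma .$$
The radial function $V(|\xi|)$ is bounded and tends to $0$ at infinity. The Euclidean Sobolev inequality for it gives
$$\int_0^R(v-t)^q\,W\,d\sigma\le G^q,\qquad W=\Theta^{-p'}(s/r)^{n+a}.\tag{4.2}$$

In all three cases,
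$$(r/s)^a=1-z+ar^a\int_r^R(\Theta^{-p'}-1)\rho^{-a-1}d\rho\le1-z+Cr^b .$$
For $b<a$ this follows from $|\Theta-1|\le H\rho^b$. In case (iii) it follows from $\Theta^{-p'}-1\le p'(1-\Theta)+C\rho^{2a}$ and the integral hypothesis.

With $k=(n+a)/a>1$, we deduce $W^{-1/k}\le1-z+Cr^b$. The convexity inequality $x^{-k}\ge1+k(1-x)$ then gives
$$W\ge1+z-Cr^b.$$
Insert this in (4.2), and use $v^q-qtv^{q-1}\le(v-t)^q\le v^q$. We obtain
$$1-G^q\le\int_R^\infty v^qd\sigma+\int_0^R\big(2qtv^{q-1}-\tfrac12zv^q\big)d\sigma+\int_0^R\big(Cr^b-\tfrac12z\big)v^qd\sigma.\tag{4.3}$$

*The first two integrals.* Put $y=r^{n/q}v$. Monotonicity gives $\omega r^nv^q\le1$ and $\omega r^nv^p\le\lambda^p$. Thus
$$y\le C\min\{1,\lambda/r\}.\tag{4.4}$$
The first integral in (4.3) is therefore at most $C\tau^q\le C\tau^p$.

Since $n/q=a/p'$ and $y(R)\le C\tau$, the second integral is at most
$$\frac{n\omega}a\int_0^1\big(C\tau z^{1/p'}y^{q-1}-\tfrac12zy^q\big)\frac{dz}z .$$
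The bracket is at most $C\tau z^{1/p'}$ by (4.4). It is also at most $C\tau^qz^{1-q/p}$ by Young's inequality. Use the first bound for $z\le\tau^p$ and the second for $z\ge\tau^p$. Each part contributes at most $C\tau^p$. Hence
$$1-G^q\le C\Big(\frac\lambda R\Big)^p+\int_0^R\Big(Cr^b-\frac12\Big(\frac rR\Big)^a\Big)v^qd\sigma.\tag{4.5}$$

*Choice of $R$.* In case (i), the bracket in the integral is at most $CR^\gamma$, where $1/\gamma=1/b-1/a$. Taking $R=\lambda^{p/(p+\gamma)}$ bounds the right side of (4.5) by $C\lambda^{p\gamma/(p+\gamma)}=C\lambda^\alpha$.

In case (ii), take $R=R_0$. Since $0<b<q$, (4.4) gives $\int r^bv^qd\sigma\le C\lambda^b$. Also $\lambda^p\le\lambda^b$.

In case (iii), take $R$ to be a constant so small that the bracket is nonpositive. ∎

## 5. Proofs of Theorem 1(a) and Theorem 2

By density it suffices to consider $0\le u\in C_c^\infty(M)$.

**The case $p=1$.** Theorem 3(c) gives
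$$P(E)\ge c_n|E|^{1-1/n}-C|E|$$
for bounded sets of small volume. After increasing $C$, the right side is nonpositive for all other volumes. By Minkowski's inequality and the coarea formula,
$$c_n\|u\|_{n/(n-1)}\le c_n\int_0^\infty|\{u>t\}|^{1-1/n}dt\le\|\nabla u\|_1+C\|u\|_1 .$$
This is $(I_1^1)$.

**Symmetrization for $p>1$.** Approximating $u-\varepsilon$ by Morse functions and letting $\varepsilon\to0$, we reduce to $u=f_+$, where $f$ is a Morse function and $\{f\ge0\}$ is compact. Normalize so that $\|u\|_q=1$.

On $[\min u,\max u]$ the function $\mu(t)=|\{u>t\}|$ is continuous and strictly decreasing. Outside a finite set it is smooth, with
$$\mu'(t)=-\int_{\{u=t\}}|\nabla u|^{-1}<0.$$
Write $|\{u>0\}|=\omega R_u^n$. Define $v(r)\in[\min u,\max u]$ by $\mu(v(r))=\omega r^n$ for $r\le R_u$, and put $v=0$ beyond $R_u$. Then $\int v^qd\sigma=1$ and $\lambda=\|u\|_p$.

Fix a small uniform $R_0$. If $\min u>0$, then $\omega R_u^n=|M|$, which is bounded below by (F1), so $R_u>R_0$. In every case $v$ is continuous, monotone, and smooth outside a finite set on $[0,R_0]$. Hence it is absolutely continuous there.

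Let $E_r=\{u>v(r)\}$. At regular values, Hölder's inequality gives
$$\int_{\{u=t\}}|\nabla u|^{p-1}\ge P(\{u>t\})^p|\mu'(t)|^{1-p}.$$
Integrating in $t$ and substituting $t=v(r)$, we obtain
$$\|\nabla u\|_p^p\ge\int_0^{R_u}\vartheta(E_r)^p|v'|^pd\sigma.\tag{5.1}$$
So $G\le K\|\nabla u\|_p$ in Lemma 8 whenever $\Theta(r)\le\vartheta(E_r)$ for $r<\min\{R_0,R_u\}$. The conclusion of that lemma then gives $(I_p^\alpha)$.

**Proof of Theorem 1(a).** It suffices to treat $\alpha=\alpha_*$. If $a\ne1$, take $\Theta=1-Cr$, as Theorem 3(c) allows.

* If $a\ge p$, apply case (ii) with $b=1$.
* If $1<a<p$, apply case (i) with $b=1$, and use (4.1).
* If $a<1$, apply case (iii). Its hypotheses hold because $r\le r^a$ and $\int_0^1\rho^{-a}d\rho<\infty$.

If $a=1$, let $\Theta$ be given by Proposition 7 for $r<\min\{R_0,R_u\}$, and put $\Theta=1$ elsewhere. That proposition, applied for each $R\le\min\{R_0,R_u\}$, gives the hypotheses of case (iii). ∎

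**Proof of Theorem 2.** Now Theorem 3(c) allows $\Theta=1-Cr^2$.

* If $a<2$, that is, $p>(n+2)/3$, case (iii) gives $\alpha=p$.
* If $p<2\le a$, case (ii) with $b=p$ gives $\alpha=p$.
* If $p\ge2$ and $a>2$, case (ii) with $b=2$ gives $\alpha=2$.
* If $p>2$ and $a=2$, case (i) with $b$ close to $2$ gives some $\alpha>2$.

There remains $p=a=2$, where $n=q=4$. Regard $v$ as a radial function on $\mathbb R^4$. Let $\psi$ be the product of $1-C|\xi|^2$ and a cutoff that is supported in $\mathbb B_{R_0}$ and equals $1$ near $0$. By (5.1),
$$\int|\nabla(\psi v)|^2=\int\psi^2|\nabla v|^2-\int v^2\psi\,\Delta_0\psi\le\|\nabla u\|_2^2+C\lambda^2 .$$
Since $0\le1-\psi^4\le C|\xi|^2$ and $|\xi|^2v^2\le C$, we also have
$$\|\psi v\|_4^2\ge\|\psi v\|_4^4\ge1-C\int|\xi|^2v^4\ge1-C\lambda^2 .$$
The Euclidean Sobolev inequality for $\psi v$ now gives $(I_2^2)$. ∎

## 6. Proof of Theorem 1(b)

The metric contains smoothed cones whose angle defect is comparable to their smoothing scale.

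**The metric.** Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $0<\varepsilon\le\frac18$ put
$$\phi_\varepsilon(\xi)=-\frac\varepsilon2\,\chi(|\xi|)\log w,\qquad w=\varepsilon^2+|\xi|^2 .$$
This function is smooth, radial and nonincreasing. It satisfies $0\le\phi_\varepsilon\le\log2$ and $|\partial\phi_\varepsilon|\le C$, uniformly in $\varepsilon$.

Let $(\varepsilon_j)_{j\ge1}$ be a sequence in $\{2^{-k}:k\ge3\}$ that takes each value infinitely often. Let $z_j=(4^j,0,\dots,0)$, and define
$$\phi=\sum_j\phi_{\varepsilon_j}(\cdot-z_j),\qquad g=e^{2\phi}|d\xi|^2 .$$
This metric is complete. The ball $\mathbb B_j(z_j)$ meets the support of only the $j$-th summand.

**Curvature.** For the plane spanned by the first two vectors of any Euclidean orthonormal frame,
$$e^{2\phi}\sec=-\phi_{11}-\phi_{22}+\phi_1^2+\phi_2^2-|\partial\phi|^2 .$$
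Translate $z_j$ to the origin and write $\varepsilon=\varepsilon_j$. For $|\xi|\le\frac14$ the right side equals
$$\frac{2\varepsilon^3+(2\varepsilon-\varepsilon^2)(|\xi|^2-\xi_1^2-\xi_2^2)}{w^2}\in\Big[0,\frac{2\varepsilon}w\Big].$$
For $\frac14\le|\xi|\le\frac12$ it is uniformly bounded. Thus $-C\le\sec\le C+2\varepsilon/w$ on each support, and $g$ is flat elsewhere.

**Injectivity radius.** In Euclidean norms, a unit-speed geodesic satisfies $\frac12\le|\gamma'|\le1$ and $|\gamma''|\le C$. So there is a uniform $\ell\in(0,1]$ such that $\gamma'\cdot e\ge\frac14$ on $[0,\ell]$, where $e=\gamma'(0)/|\gamma'(0)|$. In particular there is no geodesic loop of length at most $\ell$.

Such a segment meets at most one support. Let $k(t)$ be the positive part of the largest sectional curvature at $\gamma(t)$. Using $\gamma\cdot e$ as integration variable, we get
$$\int_0^\ell k\,dt\le C+8\int_{\mathbb R}\frac{\varepsilon\,ds}{\varepsilon^2+s^2}\le C .$$
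If $l\le\ell$ and a vector field $Z$ along $\gamma|_{[0,l]}$ vanishes at the endpoints, then
$$\int_0^l k|Z|_g^2\le C\sup|Z|_g^2\le Cl\int_0^l|\nabla_tZ|_g^2.$$
So the index form is positive for uniformly small $l$, and the conjugate radius is bounded below. Klingenberg's lemma gives $\operatorname{inj}>0$.

**Centred balls.** For $\rho\le j$ define $r=r(\rho)$ by $|\mathbb B_\rho(z_j)|=\omega r^n$. Then $\rho\le r\le2\rho$, and
$$\Theta(r):=\vartheta(\mathbb B_\rho(z_j))=\Big(\frac1{\omega\rho^n}\int_{\mathbb B_\rho}e^{n(\phi_\varepsilon(\xi)-\phi_\varepsilon(\rho))}d\xi\Big)^{-\frac{n-1}n}<1 .$$
If $\varepsilon\le\rho\le\frac14$ and $|\xi|\le\rho/2$, then $\phi_\varepsilon(\xi)-\phi_\varepsilon(\rho)\ge\frac\varepsilon2\log\frac85$. Therefore
$$\Theta(r)\le1-c\varepsilon\qquad(2\varepsilon\le r\le\tfrac14).\tag{6.1}$$
In particular, the error $Cr$ in Theorem 3(c) has the optimal order on $\mathcal M$.

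**The case $p=1$.** Apply $(I_1^\alpha)$ to smooth approximations of the indicator function of the centred ball with $r=2\varepsilon$. This gives $1\le(1-c\varepsilon)^\alpha+C\varepsilon^\alpha$, which is false for small $\varepsilon$ if $\alpha>1$.

**Test functions for $p>1$.** Let $U(s)=c(1+s^{p'})^{-(n-p)/p}$ be the Aubin–Talenti extremal, normalized by
$$\int U^qd\sigma=K^p\int|U'|^pd\sigma=1.$$
At infinity $U\asymp s^{-a}$ and $|U'|\asymp s^{-a-1}$. For $L\ge3$ and $0<\delta\le j/L$, put
$$u(\xi)=\delta^{-n/q}\Big(U\big(r(|\xi-z_j|)/\delta\big)-U(L)\Big)_+$$
on $\mathbb B_j(z_j)$, and $u=0$ elsewhere. Since $|\nabla r|_g=\Theta(r)$,
$$K^p\|\nabla u\|_p^p=K^p\int_0^L\Theta(\delta s)^p|U'(s)|^pd\sigma(s).\tag{6.2}$$
Moreover,
$$\|u\|_q\ge1-CL^{-a},\qquad\|u\|_p\le C\delta L^{(1-a/p)_+}\log L.\tag{6.3}$$
The first bound follows from $(U-t)_+^q\ge U^q-qtU^{q-1}$, because $a(q-1)=n+p'>n$. The second follows from $n-ap=p-a$.

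**The case $a>1$.** Take $\delta=\varepsilon=\varepsilon_j$ small and $L=(H/\varepsilon)^{1/a}$, with $H$ a large constant. Then $\delta L\to0$ as $\varepsilon\to0$. Using (6.1) for $2\le s\le3$ in (6.2), we get $K\|\nabla u\|_p\le1-c\varepsilon$, with $c$ independent of $H$. By (6.3), $\|u\|_q\ge1-C\varepsilon/H$.

Fix $H$ large. For $\alpha>\alpha_*$ and small $\varepsilon$, these bounds, (6.3) and (4.1) give
$$\|u\|_q^\alpha-K^\alpha\|\nabla u\|_p^\alpha\ge c'\varepsilon,\qquad\|u\|_p^\alpha\le C\varepsilon^{\alpha/\alpha_*}|\log\varepsilon|^\alpha=o(\varepsilon).$$
So $(I_p^\alpha)$ fails.

**The case $a\le1$.** Let $R\ge3$. Choose $j\ge R$ with $\varepsilon_j=\frac18$, and take $L=R/\delta$ with $\delta\to0$. On $[1,2]$ we have $\Theta\le1-c$, with $c$ independent of $R$ and $j$. The range $1/\delta\le s\le2/\delta$ in (6.2) then gives $K\|\nabla u\|_p\le1-c\delta^a$. By (6.3), $\|u\|_q\ge1-C(\delta/R)^a$.

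Fix $R$ large. For $\alpha>p=\alpha_*$ and small $\delta$,
$$\|u\|_q^\alpha-K^\alpha\|\nabla u\|_p^\alpha\ge c'\delta^a,\qquad\|u\|_p^\alpha\le C_R\,\delta^{a\alpha/p}|\log\delta|^\alpha=o(\delta^a).$$
So $(I_p^\alpha)$ fails in this case too. ∎

## References

[An] M. T. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).

[AC] M. T. Anderson, J. Cheeger, *$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below*, J. Differential Geom. 35 (1992).

[Au] T. Aubin, *Problèmes isopérimétriques et espaces de Sobolev*, J. Differential Geom. 11 (1976).

[AL] T. Aubin, Y. Y. Li, *On the best Sobolev inequality*, J. Math. Pures Appl. 78 (1999).

[BM] P. Bérard, D. Meyer, *Inégalités isopérimétriques et applications*, Ann. Sci. École Norm. Sup. 15 (1982).

[D1] O. Druet, *The best constants problem in Sobolev inequalities*, Math. Ann. 314 (1999).

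[D2] O. Druet, *Sharp local isoperimetric inequalities involving the scalar curvature*, Proc. Amer. Math. Soc. 130 (2002).

[FJ] N. Fusco, V. Julin, *A strong form of the quantitative isoperimetric inequality*, Calc. Var. Partial Differential Equations 50 (2014).

[FMP] N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008).

[H1] E. Hebey, *Optimal Sobolev inequalities on complete Riemannian manifolds with Ricci curvature bounded below and positive injectivity radius*, Amer. J. Math. 118 (1996).

[H2] E. Hebey, *Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities*, Courant Lecture Notes 5, 1999.

[HH] E. Hebey, M. Herzlich, *Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds*, Rend. Mat. Appl. 17 (1997).

[HV] E. Hebey, M. Vaugon, *The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds*, Duke Math. J. 79 (1995).

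[Io] N. Ioku, *Attainability of the best Sobolev constant in a ball*, Math. Ann. 375 (2019).

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MNQ] C. Morpurgo, S. Nardulli, L. Qin, *Sharp Sobolev inequalities on noncompact Riemannian manifolds with bounded Ricci curvature*, arXiv:2602.06648.

[MQ] C. Morpurgo, L. Qin, *Sharp Sobolev and Moser–Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below*, arXiv:2602.09677.

[NO] S. Nardulli, L. E. Osorio Acevedo, *Sharp isoperimetric inequalities for small volumes in complete noncompact Riemannian manifolds of bounded geometry involving the scalar curvature*, arXiv:1611.01638.

[Ta] G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976).
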